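\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\keywords{products of exponentials, open Riemann surfaces, rings of holomorphic functions}
\subjclass{15A54, 15A16, 30H50}

\begin{document}
\title{Two exponential factors from a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kutzschebauch and Studer proved that every holomorphic map from an open Riemann surface to $\SL_2(\C)$ is a product of two exponentials. We give a short proof which uses only the theorems of Weierstrass and Mittag-Leffler. Both exponents are written down in terms of one suitably scaled eigenvector on a double cover of the surface.
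\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an open Riemann surface, that is, a connected and non-compact one. A holomorphic map $A:X\to\SL_2(\C)$ is called a \emph{product of two exponentials} if $A=e^Ee^F$ with holomorphic $E,F:X\to\mathfrak{sl}_2(\C)$. The purpose of this note is to give an elementary proof of the main result of~\cite{KS}.

\begin{theorem}[Kutzschebauch--Studer]
\label{surface}
If $X$ is an open Riemann surface, then every holomorphic $A:X\to\SL_2(\C)$ is a product of two exponentials.
\end{theorem}

Three factors had been obtained before by Doubtsov and Kutzschebauch \cite[Proposition 3]{DK}. The number two cannot be lowered, because the constant matrix $\left(\begin{smallmatrix}-1&1\\0&-1\end{smallmatrix}\right)$ has no logarithm of trace zero.

We know of two earlier proofs. Kutzschebauch and Studer reduce the theorem to writing $A$ as a product of two matrices of trace zero. They obtain these from a section of a family of conics over $X$: they construct local sections and trivializations, then a continuous global section, and finally apply Forstneri\v c's Oka principle. More recently Huang, Kutzschebauch, Son and Dung showed that $A$ is a product of two holomorphic involutions \cite[Proposition 3.10]{HKSD}, which also yields Theorem~\ref{surface}. Their argument is short, but its global step is supplied by Guralnick's theorem~\cite{G} that locally holomorphically similar matrices on $X$ are globally holomorphically similar.

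We keep the reduction to trace zero from~\cite{KS} and construct the factors directly, with neither an Oka principle nor a similarity theorem. On the double cover of $X$ where the eigenvalues are single-valued, take an eigenvector $u$ and let $u^*$ be its value on the other sheet. The point of the proof is that $u$ can be scaled so that the vectors
\[
u+u^*,\qquad \frac{u-u^*}{\det(u,u^*)}
\]
form a holomorphic frame on all of $X$, including the points where the eigenvalues collide. One of the two factors is a constant diagonal matrix in this frame.

The tools are not new. Studying similarity in a ring which contains the eigenvalues goes back to Latimer and MacDuffee~\cite{LM}, and the ring-theoretic approach of~\cite{G} is in the same spirit. Dividing an eigenvector by its zeros and interpolating by an exponential are both used, on $X$ itself, in \cite[Lemma 2 and Corollary 8]{DK}.

The paper~\cite{KS} also treats the disc algebra $\cA$, which consists of the continuous functions on the closed unit disc that are holomorphic inside. Here the exponents are required to lie in $\mathfrak{sl}_2(\cA)$.

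\begin{theorem}[Kutzschebauch--Studer]
\label{disc}
Every $A\in\SL_2(\cA)$ is a product of two exponentials.
\end{theorem}

Leiterer~\cite{L} extended this to compact bordered Riemann surfaces, and Brudnyi~\cite{B} to matrices of any size. For completeness Section~\ref{sec:disc} contains a condensed form of the known argument, for which we claim no novelty. As in~\cite{KS}, both theorems pass to the general linear group, with exponents of arbitrary trace.

\begin{corollary}
Null-homotopic holomorphic maps $X\to\GL_2(\C)$ and elements of $\GL_2(\cA)$ are products of two exponentials.
\end{corollary}

\begin{proof}
In both cases $\det A$ is null-homotopic, so $\det A=e^{2g}$ with $g$ in $\cO(X)$ or in $\cA$, respectively. The theorems give $e^{-g}A=e^Ee^F$, whence $A=e^{gI+E}e^F$.
\end{proof}

\section{Proof of Theorem~\ref{surface}}

We use two classical facts, see \cite[Theorems 26.5 and 26.3]{F}. Let $S$ be a closed discrete subset of an open Riemann surface.
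\begin{itemize}
\item \emph{Weierstrass.} There is a holomorphic function with prescribed finite vanishing orders at the points of $S$ and no other zeros.
\item \emph{Mittag-Leffler.} There is a meromorphic function with prescribed principal parts at the points of $S$ and no other poles.
\end{itemize}
Fix a holomorphic map $A:X\to\SL_2(\C)$ and let $D\coloneqq(\tr A)^2-4$ be its discriminant. The main step is the following equivalent form of \cite[Proposition 1]{KS}.

\begin{proposition}
\label{trace}
If $D\not\equiv0$, then there is a holomorphic $J:X\to\SL_2(\C)$ with $\tr J=\tr(AJ)=0$.
\end{proposition}

Suppose that $D\not\equiv 0$. By the Weierstrass theorem we can write $D=h^2\delta$ with $h,\delta\in\cO(X)$, where all zeros of $\delta$ are simple. Then
\[
Y\coloneqq\{(x,\mu)\in X\times\C:\ \mu^2=\delta(x)\}
\]
is a smooth curve. The projection $Y\to X$ is an open map, so no component of $Y$ is compact, and the two classical theorems apply to each component.

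We regard functions on $X$ as functions on $Y$. For a scalar or vector valued function $f$ on $Y$ put $f^*(x,\mu)\coloneqq f(x,-\mu)$. A holomorphic $f$ with $f^*=f$ is a holomorphic function on $X$. Indeed, this is clear where $\delta\neq0$, and near a zero of $\delta$ an even function of the coordinate $\mu$ on $Y$ is a holomorphic function of the coordinate $\mu^2=\delta$ on $X$. The eigenvalues of $A$ are the holomorphic functions
\[
\lambda\coloneqq\tfrac12(\tr A+h\mu),\qquad \lambda^*=\tfrac12(\tr A-h\mu)
\]
on $Y$. They are distinct outside the discrete set $\{D=0\}$.

\begin{lemma}
\label{eigenvector}
There is a holomorphic $u:Y\to\C^2$ with $Au=\lambda u$ such that $\Delta\coloneqq\det(u,u^*)$ has a discrete zero set and $(u-u^*)/\Delta$ is holomorphic on $Y$.
\end{lemma}

\begin{proof}
On each component of $Y$ choose a column of $A-\lambda^*I$ which is not identically zero. This is possible because $A$ is not scalar where $D\neq0$. By Cayley--Hamilton the column is annihilated by $A-\lambda I$. Divide it by a Weierstrass function whose order at each point is the smaller of the orders of the two entries. This gives a nowhere vanishing holomorphic $u=(u_1,u_2)^T$ with $Au=\lambda u$, and hence $Au^*=\lambda^*u^*$. Where $D\neq0$ the vectors $u$ and $u^*$ are linearly independent, so the zero set $S$ of $\Delta$ is discrete.

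It remains to rescale $u$. Since $S$ is countable and $u$ has no zeros, there is $t\in\C$ such that $f\coloneqq u_2+tu_1$ has no zero in $S$. Choose a branch of $\log f$ near each point of $S$. By the Mittag-Leffler theorem there is a meromorphic $m$ on $Y$, holomorphic outside $S$, with the same principal parts as $(\log f)/\Delta$ on $S$. Then $g\coloneqq\Delta m$ is holomorphic on $Y$, and $\Delta$ divides $\log f-g$ near each point of $S$. Thus $\Delta$ divides $e^{-g}f-1$ in $\cO(Y)$. Replace $u$ by $e^{-g}u$. This replaces $f$ by $e^{-g}f$ and multiplies $\Delta$ by the unit $e^{-g-g^*}$, so now $f\equiv1$ modulo $\Delta$. As $\Delta^*=-\Delta$, also $f^*\equiv1$, and therefore
\[
0\equiv\Delta=u_1f^*-u_1^*f\equiv u_1-u_1^*\pmod{\Delta}.
\]
Finally $u_2-u_2^*=(f-f^*)-t(u_1-u_1^*)\equiv0\pmod\Delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{trace}]
Take $u$ from Lemma~\ref{eigenvector} and let $P$ be the holomorphic matrix with columns $u+u^*$ and $(u-u^*)/\Delta$. We have $\det P=-2$, and $P^*=P$ because $\Delta^*=-\Delta$. Hence
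\[
J\coloneqq P\begin{pmatrix}i&0\\0&-i\end{pmatrix}P^{-1}
\]
is a holomorphic map $X\to\SL_2(\C)$ with trace zero. From $J(u\pm u^*)=\pm i(u\pm u^*)$ we get $Ju=iu^*$ and $Ju^*=iu$, so
\[
AJu=i\lambda^*u^*,\qquad AJu^*=i\lambda u.
\]
Where $\Delta\neq0$, the matrix of $AJ$ in the basis $u,u^*$ therefore has zero diagonal. By continuity $\tr(AJ)=0$ everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surface}]
A matrix $K\in\SL_2(\C)$ of trace zero satisfies $K^2=-I$, so Euler's formula gives
\[
\exp\big(\tfrac\pi2K\big)=\cos\big(\tfrac\pi2\big)I+\sin\big(\tfrac\pi2\big)K=K
\]
(compare \cite[Proposition 3.5]{HKSD}). If $D\not\equiv0$, take $J$ from Proposition~\ref{trace}. Then
\[
A=(AJ)(-J)=\exp\big(\tfrac\pi2AJ\big)\exp\big(-\tfrac\pi2J\big),
\]
and both exponents are holomorphic with trace zero.

If $D\equiv0$, we argue as in~\cite{KS}. Here $\tr A=2\varepsilon$ with a constant sign $\varepsilon$. The matrix $N\coloneqq\varepsilon A-I$ has trace zero, and $N^2=0$ by Cayley--Hamilton. So $A=(\varepsilon I)e^N$, where $\varepsilon I$ is the exponential of $0$ or of $\diag(\pi i,-\pi i)$.
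\end{proof}

\section{Proof of Theorem~\ref{disc}}
\label{sec:disc}

As in~\cite{KS}, we use the theorem of Jones, Marshall and Wolff~\cite{JMW}: if $a,c\in\cA$ generate the unit ideal, then $a+hc$ is a unit for some $h\in\cA$. The diagonal factor below is the one chosen in~\cite{L}.

\begin{proof}[Proof of Theorem~\ref{disc}]
Write $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. Conjugation preserves products of two exponentials, and conjugation by $\left(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\right)$ replaces $a$ by $a+hc$. Since $ad-bc=1$, we may thus assume that $a$ is a unit. The closed disc is simply connected, so $a=e^g$ with $g\in\cA$. Choose $r>0$ with $r^2>\sup|ad|$ and put
\[
E\coloneqq\diag(g-\log r,\ \log r-g),\qquad B\coloneqq e^{-E}A\in\SL_2(\cA).
\]
Then $\tr B=r+ad/r$ has positive real part. Hence, at every point, the eigenvalues $\lambda,\lambda^{-1}$ of $B$ lie outside $(-\infty,0]$. The principal logarithm is a holomorphic map on the open set of matrices with no eigenvalue in $(-\infty,0]$. So $F\coloneqq\log B$ has entries in $\cA$, and $\tr F=\log\lambda+\log\lambda^{-1}=0$. This gives $A=e^Ee^F$ with $E,F\in\mathfrak{sl}_2(\cA)$.
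\end{proof}

\begin{thebibliography}{9}

\bibitem{B} A.~Brudnyi, \emph{On exponential factorizations of matrices over Banach algebras}, arXiv:2010.12903.

\bibitem{DK} E.~Doubtsov and F.~Kutzschebauch, \emph{Factorization by elementary matrices, null-homotopy and products of exponentials for invertible matrices over rings}, Anal. Math. Phys. \textbf{9} (2019), 1005--1018.

\bibitem{F} O.~Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{G} R.~M.~Guralnick, \emph{Similarity of holomorphic matrices}, Linear Algebra Appl. \textbf{99} (1988), 85--96.

\bibitem{HKSD} G.~Huang, F.~Kutzschebauch, T.~N.~Son and T.~H.~Dung, \emph{Parametric decompositions into products of involutions}, arXiv:2609.26808.

\bibitem{JMW} P.~W.~Jones, D.~Marshall and T.~H.~Wolff, \emph{Stable rank of the disc algebra}, Proc. Amer. Math. Soc. \textbf{96} (1986), 603--604.

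\bibitem{KS} F.~Kutzschebauch and L.~Studer, \emph{Exponential factorizations of holomorphic maps}, Bull. London Math. Soc. \textbf{51} (2019), 995--1004.

\bibitem{LM} C.~G.~Latimer and C.~C.~MacDuffee, \emph{A correspondence between classes of ideals and classes of matrices}, Ann. of Math. \textbf{34} (1933), 313--316.

\bibitem{L} J.~Leiterer, \emph{On holomorphic matrices on bordered Riemann surfaces}, arXiv:2010.02581.

\end{thebibliography}

\end{document}
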